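\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Two branches for a fractional magnetic Kirchhoff equation]{Two branches of concentrating solutions and a sharp threshold for a fractional Kirchhoff equation with magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional magnetic Laplacian; Kirchhoff equation; semiclassical limit; category.}
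\subjclass[2020]{35A15, 35B25, 35R11, 58E05.}

\begin{abstract}
We count the concentrating solutions of
\[
\big(a\e^{2s}+b\e^{4s-3}[u]_{A/\e}^{2}\big)(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u\quad\text{in }\R^{3}
\]
for all $s\in(0,1)$, continuous potentials $A$ and $V$, and $C^1$ nonlinearities of Berestycki--Lions type. Let $M$ be the bottom of a well of $V$. We find the exact threshold $b^*\in(0,\infty]$ such that, for $b<b^*$ and small $\e$, the number of solutions concentrating on $M$ is at least the category of $M$. For $s<3/4$ it is at least twice the category, and an example shows that this bound is attained. For $s>3/4$ and subquartic power growth, a nonvanishing magnetic field creates a second family of solutions, of width $\sqrt\e$ and unbounded amplitude. This family concentrates on $M$ when the field is constant, and at the minima of the field strength when the latter has a well.
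\end{abstract}

\maketitle

\section{Introduction}

We study the fractional Kirchhoff equation
\begin{equation}\label{P}
\big(a\e^{2s}+b\e^{4s-3}[u]_{A/\e}^{2}\big)(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u\quad\text{in }\R^{3}.
\end{equation}
Here $\e>0$ is small, $a,b>0$, the order $s$ is any number in $(0,1)$, and $A:\R^3\to\R^3$ is continuous. The fractional magnetic Laplacian $(-\Delta)^s_A$ of d'Avenia and Squassina \cite{DS} is the operator associated with the quadratic form
\[
[u]_A^2=\iint_{\R^6}\frac{|u(x)-e^{i(x-y)\cdot A(\frac{x+y}{2})}u(y)|^2}{|x-y|^{3+2s}}\,dx\,dy .
\]
We omit the subscript when $A=0$. The potential $V$ is continuous and has a well in the sense of del Pino and Felmer \cite{DF}:
\begin{itemize}
\item[$(V_1)$] $\underline V:=\inf_{\R^3}V>0$;
\item[$(V_2)$] $V_0:=\min_{\overline\Lambda}V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda$.
\end{itemize}
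We put $M=\{x\in\Lambda:V(x)=V_0\}$ and $M_\delta=\{x:\dist(x,M)\le\delta\}$. With $F(t)=\int_0^tf$ and $2^*_s=\frac6{3-2s}$, our assumptions on $f$ are of Berestycki--Lions type \cite{BL}:
\begin{itemize}
\item[$(f_1)$] $f\in C([0,\infty))\cap C^1((0,\infty))$, $f(0)=0$, and $tf'(t)\to0$ as $t\to0$;
\item[$(f_2)$] $|f(t)|\le C_0(1+t^{\frac{q-2}2})$ for some $C_0>0$ and $q\in(2,2^*_s)$;
\item[$(f_3)$] $F(t_0)>V_0t_0$ for some $t_0>0$.
\end{itemize}
By a solution we mean a weak solution with $[u]^2_{A/\e}+\int V|u|^2<\infty$. Solutions that differ by a constant phase factor are always counted as one.

Our starting point is the theorem of Ambrosio \cite{A1}, which gives $\cat_{M_\delta}(M)$ concentrating solutions of \eqref{P}. It assumes that $s>\frac34$, that $A$ is H\"older continuous and that $V_0=\underline V$. It also requires $f$ to satisfy an Ambrosetti--Rabinowitz condition with exponent larger than $4$, and a strengthened form of the monotonicity of $f(t)/t$. The critical case is treated in \cite{A2}, and the case $b=0$ in \cite{AD}. These proofs use the Nehari manifold. For $b>0$ the nonlinearity has to dominate the quartic Kirchhoff term, and this forces $2^*_s>4$, that is $s>\frac34$.

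For Schr\"odinger equations, concentration under Berestycki--Lions conditions goes back to Byeon and Jeanjean \cite{BJ}. Lower bounds by the cup-length of $M$ were proved by Cingolani, Jeanjean and Tanaka \cite{CJT} and, in the fractional case, by Cingolani and Gallo \cite{CG}.

For Kirchhoff equations with $A=0$ and general nonlinearities, one concentrating solution was found by Figueiredo, Ikoma and Santos J\'unior \cite{FIJ} in the local case. Ambrosio \cite{A3} extended this to the fractional model of \cite{FV}, under hypotheses which for \eqref{P} again mean $s>\frac34$. Azzollini \cite{Az} observed that a dilation turns the autonomous Kirchhoff equation into a Schr\"odinger equation coupled with a scalar equation. See also \cite{Lu}, and \cite{DSZ} for a semiclassical version in the local case. For pure powers and $A=0$, R\u adulescu and Yang \cite{RY1,RY2} proved existence and local uniqueness of a peak when $s>\frac34$. In the range $s<\frac34$, Yang \cite{Y} showed that the autonomous pure power problem can have two nondegenerate positive solutions, which can be used in a Lyapunov--Schmidt reduction.

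In this paper we determine the whole range of $s$ and $b$ in which the conclusion of \cite{A1} holds, and we find two situations in which the number of solutions doubles. Set
\[
\gamma=\frac{3}{3-2s},\qquad 
\Pi=\sup\Big\{\int_{\R^3}\big(F(|u|^2)-V_0|u|^2\big)dx:\ u\in H^s(\R^3,\C),\ [u]=1\Big\}.
\]
We have $\Pi>0$ by $(f_3)$ and $\Pi<\infty$ by the Sobolev inequality. Define
\[
b^*=\sup_{T>0}\frac{\gamma\Pi T^{\gamma-1}-a}{T}=
\begin{cases}
+\infty& s>\frac34,\\[2pt]
2\Pi& s=\frac34,\\[2pt]
\dfrac{2sa}{3-4s}\Big(\dfrac{3(3-4s)\Pi}{(3-2s)^2a}\Big)^{\frac{3-2s}{2s}}& s<\frac34.
\end{cases}
\]
For $0<b<b^*$, the equation
\begin{equation}\label{root}
a+bT=\gamma\Pi T^{\gamma-1}
\end{equation}
has one positive root if $s\ge\frac34$, and two positive roots $T_1<T_2$ if $s<\frac34$. All these roots are simple.

\begin{thm}\label{thm1}
Assume $(V_1)$-$(V_2)$, $(f_1)$-$(f_3)$ and $0<b<b^*$. Let $\delta>0$ satisfy $M_\delta\subset\Lambda$. Then, for all small $\e$, the number of nontrivial solutions of \eqref{P} is at least
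\[
\cat_{M_\delta}(M)\quad\text{if }s\ge\tfrac34,\qquad\qquad 2\cat_{M_\delta}(M)\quad\text{if }s<\tfrac34 .
\]
More precisely, each root $T$ of \eqref{root} gives $\cat_{M_\delta}(M)$ solutions $u_\e$ with $\e^{2s-3}[u_\e]^2_{A/\e}\to T$. If $|u_\e|(x_\e)\ge\frac12\|u_\e\|_\infty$, in particular if $x_\e$ is a maximum point of $|u_\e|$, then
\begin{equation}\label{conc}
\lim_{\e\to0}\dist(x_\e,M)=0,\qquad |u_\e|(x)\le\frac{C\e^{3+2s}}{\e^{3+2s}+|x-x_\e|^{3+2s}}\quad\text{for all }x\in\R^3.
\end{equation}
\end{thm}

Pointwise values of $|u_\e|$ are understood as upper limits of averages over small balls. The next theorem shows that the range of $b$ cannot be enlarged, and that the factor $2$ cannot be increased.

\begin{thm}\label{thm2}
Let $s\le\frac34$ and assume $(V_1)$-$(V_2)$ and $(f_1)$-$(f_3)$.
\begin{itemize}
\item[(i)] If $b>b^*$, no sequence of nontrivial solutions with $\e\to0$ satisfies \eqref{conc}. If moreover $s<\frac34$, $V_0=\underline V$, and $V$ and $A$ are uniformly continuous, then \eqref{P} has only the zero solution for small $\e$.
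\item[(ii)] If $b\ge b^*$, $A=0$ and $V(x)=V_0+\frac{|x|^2}{1+|x|^2}$, then \eqref{P} has only the zero solution for every $\e>0$.
\item[(iii)] Let $s<\frac34$, let $A$ and $V$ be as in {\rm(ii)}, and let $f(t)=t^{\frac{p-2}2}$ with $2<p<2^*_s$. There is $b_0\in(0,b^*)$ such that, for each $b\in(b_0,b^*)$ and all small $\e$, problem \eqref{P} has exactly two nontrivial solutions.
\end{itemize}
\end{thm}

In (iii) we have $M=\{0\}$, so two equals $2\cat_{M_\delta}(M)$. All complex-valued solutions are counted there, with no restriction on energy or shape.

For $s>\frac34$, equation \eqref{root} has no second root. Nevertheless, the magnetic field can produce a second branch at another scale.

\begin{thm}\label{thm3}
Let $s>\frac34$ and $a,b>0$, and assume $(V_1)$. Let $f\in C([0,\infty))$ satisfy $f(t)/t^{\frac{p-2}2}\to1$ as $t\to\infty$, where $2<p<4$. Let $A\in C^1$ have a bounded and uniformly continuous derivative, and suppose that $\B=\curl A$ satisfies $B_*:=\inf|\B|>0$. Assume one of the following:
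\begin{itemize}
\item[(a)] $A$ is affine, $V$ is bounded, and $(V_2)$ holds with $V_0=\underline V$. In this case set $\Omega=\Lambda$ and $N=M$.
\item[(b)] $B_*=\min_{\overline\Omega}|\B|<\min_{\partial\Omega}|\B|$ for a bounded open set $\Omega$. In this case set $N=\{x\in\Omega:|\B(x)|=B_*\}$.
\end{itemize}
Then, for every $\delta>0$ and all small $\e$, problem \eqref{P} has at least $\cat_{N_\delta}(N)$ solutions $u_\e$ of negative energy. They concentrate in the following sense. Put
\[
\rho_\e=\big(b\,\e^{2s-\frac32}\big)^{-\frac1{4-p}}.
\]
Every sequence $\e\to0$ has a subsequence along which, for suitable points $x_\e\to x_0\in N$, the functions $\rho_\e^{-1}|u_\e|(x_\e+\sqrt\e\,\cdot)$ converge in $L^2\cap L^p$ to a nonzero limit.
\end{thm}

Since $\rho_\e\to\infty$, these solutions are different from those of Theorem \ref{thm1}. If $f$ also satisfies $(f_1)$, case (a) therefore gives $2\cat_{M_\delta}(M)$ solutions concentrating on $M$. Concentration governed by the magnetic field was obtained by Di Cosmo and Van Schaftingen \cite{DV} for a local Schr\"odinger equation with the stronger potential $A/\e^2$. In Theorem \ref{thm3} the potential is the usual $A/\e$, and the Kirchhoff term drives the solutions into the strong field regime.

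We do not decide what happens at $b=b^*$ for each individual $V$, and we do not claim that the count is optimal when $s\ge\frac34$.

Let us outline the proof of Theorem \ref{thm1}. With $A_\e(x)=A(\e x)$, $V_\e(x)=V(\e x)$ and $m(t)=a+bt$, a dilation transforms \eqref{P} into
\begin{equation}\label{Pe}
m\big([u]^2_{A_\e}\big)(-\Delta)^s_{A_\e}u+V_\e u=f(|u|^2)u\quad\text{in }\R^3 .
\end{equation}
As in \cite{BJ}, we work near a compact set of solutions of the limit problem. We take the maximizers for $\Pi$, dilated so that $[w]^2=T$. At the root $T_2$ these are local minimizers of the energy. At the other roots they have exactly one unstable direction, and we replace the energy $J_\e$ by
\[
I_\e=J_\e+\kappa^{-1}\|\nabla J_\e\|^2 .
\]
The idea of adding a squared gradient comes from the exact penalty functions of Di Pillo and Grippo \cite{DG}. A spectral gap shows that $I_\e$ and $J_\e$ have the same critical points in the region we use, and $I_\e$ has the geometry of a minimum there. The category can then be estimated by the barycenter method of Benci and Cerami \cite{BC}, as in \cite{A1}. Neither a Nehari manifold nor a penalization outside $\Lambda$ is needed.

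Section 2 contains the analytic tools. In Section 3 we study $I_\e$, and in Section 4 we count its critical points. Sections 5, 6 and 7 contain the proofs of the three theorems.

\section{Preliminaries}

We regard $\C$ as $\R^2$, with $z\cdot z'=\Re(z\overline{z'})$. We write $H^s=H^s(\R^3,\C)$ and denote the $L^t$ norm by $\|\cdot\|_t$. Fix $\chi\in C_c^\infty(B_2,[0,1])$ with $\chi=1$ on $B_1$. By $(f_1)$, the map $g(z)=f(|z|^2)z$ is of class $C^1$ and $Dg(0)=0$.

For continuous $A$ and $W$ with $\inf W>0$, set
\[
D_Au(x,y)=\frac{u(x)-e^{i(x-y)\cdot A(\frac{x+y}2)}u(y)}{|x-y|^{\frac32+s}},\qquad [u,v]_A=\iint_{\R^6} D_Au\cdot D_Av .
\]
Let $H_{A,W}$ be the real Hilbert space of functions with $\|u\|^2=[u]_A^2+\int W|u|^2<\infty$. The diamagnetic inequality $[\,|u|\,]\le[u]_A$ shows that $H_{A,W}$ embeds in $L^t$ for $2\le t\le2^*_s$, with constants independent of $A$. Its norm controls the $H^s(B_R)$ norm, with a constant that depends on $A$ only through $\sup_{B_R}|A|$.

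If $\phi$ is a real polynomial of degree at most two, then $\phi(x)-\phi(y)=(x-y)\cdot\nabla\phi(\frac{x+y}2)$. Hence
\begin{equation}\label{gauge}
[e^{i\phi}u]_{A+\nabla\phi}=[u]_A .
\end{equation}
We also use the Lions lemma \cite{FQT}: if $(u_n)$ is bounded in $H^s$ and $\sup_z\int_{B_1(z)}|u_n|^2\to0$, then $u_n\to0$ in $L^t$ for $2<t<2^*_s$.

We need a notion of convergence in varying spaces. Suppose that $A_n\to A_\infty$ and $W_n\to W_\infty$ locally uniformly, with $\inf_n\inf W_n>0$. We say that $u_n\in H_{A_n,W_n}$ converges \emph{strongly} (\emph{weakly}) to $u\in H_{A_\infty,W_\infty}$ if
\[
(D_{A_n}u_n,\sqrt{W_n}\,u_n)\to(D_{A_\infty}u,\sqrt{W_\infty}\,u)
\]
strongly (weakly) in $L^2(\R^6)\times L^2(\R^3)$.

\begin{lem}\label{vary}
Let $2\le t<2^*_s$.
\begin{itemize}
\item[(i)] A sequence with bounded norms has a subsequence that converges weakly, a.e., and in $L^t_{\rm loc}$. Strong convergence implies convergence in $L^t$.
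\item[(ii)] $C_c^\infty$ is dense in $H_{A_\infty,W_\infty}$, and a constant sequence $\varphi\in C_c^\infty$ converges strongly to $\varphi$. Hence every $u\in H_{A_\infty,W_\infty}$ is the strong limit of a sequence $(\varphi_n)\subset C^\infty_c$.
\item[(iii)] If $u_n\to u$ weakly and $\varphi_n\to u$ strongly, then the remainder $e_n=u_n-\varphi_n$ satisfies
\[
[u_n]^2_{A_n}=[u]^2_{A_\infty}+[e_n]^2_{A_n}+o(1).
\]
The quantities $\int W_n|u_n|^2$, $\int F(|u_n|^2)$ and $\|u_n\|_t^t$ split in the same way.
\end{itemize}
\end{lem}

\begin{proof}
(i) The sequence is bounded in $H^s_{\rm loc}$, and a.e.\ convergence identifies the weak limit. Strong convergence gives convergence in $L^2$, and we interpolate with the bound in $L^{2^*_s}$.

(ii) The functions $D_A(\chi(\cdot/R)u)$ and $\chi(x/R)D_Au$ differ by at most $CR^{-s}\|u\|_2$ in $L^2(\R^6)$. So compactly supported functions are dense. They belong to $H^s$ and can be mollified. The second claim follows by dominated convergence from
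\[
|D_{A_n}\varphi-D_0\varphi|\le C|\varphi(y)|\min\{1,|x-y|\}\,|x-y|^{-\frac32-s}.
\]

(iii) The quadratic terms split by weak convergence. The others split by the Brezis--Lieb lemma \cite{BrL}, since $|g(z)|\le C(|z|+|z|^{q-1})$.
\end{proof}

The next lemma rests on Kato's inequality \cite{K}, which was adapted to $(-\Delta)^s_A$ in \cite{A1}. Fix $C_1$ such that $f(t^2)\le\underline V/2+C_1t^{q-2}$ for all $t\ge0$.

\begin{lem}\label{kato}
Consider solutions $u\in H_{A,W}$ of $\mu(-\Delta)_A^su+Wu=g(u)$, where $A$ and $W\ge\underline V$ are arbitrary continuous potentials and $\mu$ lies in a fixed compact subset of $(0,\infty)$.
\begin{itemize}
\item[(i)] The norm $\|u\|_\infty$ is bounded in terms of $s,q,\underline V,C_1$, this compact set, and an upper bound for $[u]_A$.
\item[(ii)] Let $(u_n)$ be a sequence of such solutions with bounded norms. If $|u_n|$ converges in $L^2$, then $|u_n(x)|\le C(1+|x|)^{-3-2s}$ with $C$ independent of $n$.
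\end{itemize}
\end{lem}

\begin{proof}
Write $z_\tau=(|z|^2+\tau^2)^{1/2}$. This is a convex function of $z$. Hence, for $z,z'\in\C$ and $\alpha,\alpha'\ge0$,
\[
(z-z')\cdot\Big(\alpha\frac z{z_\tau}-\alpha'\frac{z'}{z'_\tau}\Big)\ge(z_\tau-z'_\tau)(\alpha-\alpha').
\]
Test the equation with $\varphi u/u_\tau$, where $0\le\varphi\in C_c^\infty$, use this inequality, and let $\tau\to0$. We find that $v=|u|$ satisfies
\[
\mu(-\Delta)^sv+\tfrac12\underline Vv\le k:=\big(f(v^2)-\tfrac12\underline V\big)_+v
\]
in the weak sense. Here $k\le C_1v^{q-1}$, and $k=0$ where $v\le\tau_0$, for some $\tau_0>0$. By \cite[Theorem 3.3]{FQT}, the fundamental solution of the operator on the left is positive and is bounded by
\[
\mathcal K(x)=C\min\{|x|^{2s-3},|x|^{-3-2s}\}.
\]
So $v\le\mathcal K*k$, and $\mathcal K\in L^r$ for $1\le r<\gamma$.

If $v\in L^t$ with $t\ge2^*_s$, Young's inequality bounds $v$ in $L^{t'}$ whenever
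\[
\frac{q-1}t-\frac{2s}3<\frac1{t'}\le\frac{q-1}t .
\]
Since $\frac{q-2}{2^*_s}<\frac{2s}3$, each step lowers $1/t$ by a fixed amount. Starting from $t=2^*_s$, we reach $t=\infty$ in finitely many steps. This proves (i).

In (ii), the functions $v_n^{q-1}$ converge in $L^t$ for all $2\le t<\infty$. Thus $\mathcal K*v_n^{q-1}$ converges in $C_0(\R^3)$, and $v_n\le\tau_0$ outside a fixed ball $B_R$. It follows that $v_n\le C\,\mathcal K*1_{B_R}$, which is the required bound.
\end{proof}

\begin{lem}\label{poho}
Let $W\in C^1$ satisfy $W\ge\underline V$, and let $W$, $\nabla W$ and $x\cdot\nabla W$ be bounded. If $\mu>0$ and $u\in H^s$ solves $\mu(-\Delta)^su+Wu=g(u)$, then $u\in H^{1+s}$ and
\[
\mu[u]^2=\gamma\int_{\R^3}\Big(F(|u|^2)-W|u|^2-\tfrac13(x\cdot\nabla W)|u|^2\Big),\qquad \int_{\R^3}\nabla W\,|u|^2=0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{kato}, $u$ is bounded. Since $g$ is locally Lipschitz, $u\in H^t$ implies $u\in H^{t+2s}$ for $0\le t\le1$. Thus $u\in H^{1+2s}$. Testing with $\partial_ju$ gives the second identity.

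For the first, put $X_R=\chi(x/R)x$, $\Psi_t={\rm id}+tX_R$, $j_t=\det D\Psi_t$, and
\begin{equation}\label{curve}
u_{R,t}=u\circ\Psi_t^{-1}.
\end{equation}
For fixed $R$ and small $t$, the operators $v\mapsto(v\circ\Psi_t^{-1}-v)/t$ are uniformly bounded from $H^1$ to $L^2$ and from $H^2$ to $H^1$, hence from $H^{1+s}$ to $H^s$. They converge on $C_c^\infty$ as $t\to0$. So the curve \eqref{curve} is differentiable in $H^s$ at $t=0$, with derivative $-X_R\cdot\nabla u$. A change of variables gives
\begin{align*}
[u_{R,t}]^2&=\iint|D_0u|^2\,j_t(x)j_t(y)\Big(\frac{|x-y|}{|\Psi_t(x)-\Psi_t(y)|}\Big)^{3+2s},\\
\int\big(F(|u_{R,t}|^2)-W|u_{R,t}|^2\big)&=\int\big(F(|u|^2)-W(\Psi_t)|u|^2\big)j_t .
\end{align*}
Now $DX_R$ is bounded uniformly in $R$, and $X_R=x$ on $B_R$. By dominated convergence, as $R\to\infty$ the first derivatives of these expressions at $t=0$ tend to those along the dilation $u(\cdot/(1+t))$. Since $u$ is a solution, the first identity follows. For later use, note that the second derivatives converge in the same way when $W$ is constant.
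\end{proof}

Put $P_0(u)=\int(F(|u|^2)-V_0|u|^2)$. By dilation,
\begin{equation}\label{G}
G(u):=\Pi[u]^{2\gamma}-P_0(u)\ge0\quad\text{for all }u\in H^s .
\end{equation}
We call $u$ a \emph{maximizer at level} $T>0$ if $[u]^2=T$ and $G(u)=0$. Then $G'(u)=0$, that is
\begin{equation}\label{EL}
\gamma\Pi T^{\gamma-1}(-\Delta)^su+V_0u=g(u).
\end{equation}
Inequality \eqref{G} for $|u|$ forces $[\,|u|\,]=[u]$, so a maximizer has constant phase. Let $\cS_T$ be the set of nonnegative maximizers at level $T$ such that $\int_{B_1}w^2=\max_z\int_{B_1(z)}w^2$.

\begin{lem}\label{max}
If $[u_n]^2\to T>0$ and $P_0(u_n)\to\Pi T^\gamma$, then a subsequence of translates of $(u_n)$ converges in $H^s$ to a maximizer. The set $\cS_T$ is nonempty and compact in $H^s$.
\end{lem}

\begin{proof}
Since $P_0(u)\le C[u]^{2\gamma}-\frac{V_0}2\|u\|_2^2$, the sequence is bounded in $H^s$. It does not tend to $0$ in $L^q$, because $\Pi>0$. By the Lions lemma we may assume, after translations, that $u_n\rightharpoonup u\ne0$. With $e_n=u_n-u$, Lemma \ref{vary} and \eqref{G} give
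\[
\Pi T^\gamma=P_0(u)+\lim P_0(e_n)\le\Pi[u]^{2\gamma}+\Pi(T-[u]^2)^\gamma .
\]
As $\gamma>1$, we get $[u]^2=T$ and $[e_n]\to0$. Then $\lim P_0(e_n)\ge0$ forces $\|e_n\|_2\to0$. For a sequence in $\cS_T$ the normalization keeps the translations bounded, which gives compactness.
\end{proof}

\section{Variational setting and the augmented functional}

In this section and the next we allow any $m\in C^1((0,\infty))$ in \eqref{Pe}. Let $\widehat m$ be a primitive of $m$, and put $h(t)=\frac12(\widehat m(t)-\Pi t^\gamma)$. We fix $T>0$ such that
\begin{equation}\label{simple}
h'(T)=0,\qquad h''(T)\ne0,
\end{equation}
and write $\cS=\cS_T$, $c=h(T)$ and $\mu=m(T)=\gamma\Pi T^{\gamma-1}>0$. For $m(t)=a+bt$, condition \eqref{simple} says that $T$ is a simple root of \eqref{root}.

We first modify $f$ at large values, so that the energy becomes $C^2$. By Lemma \ref{kato}(i) there is $L$ such that $\|u\|_\infty^2\le L$ for all solutions considered there with coefficient in $[\mu/2,2\mu]$ and $[u]_A^2\le2T$. The same $L$ works if $f$ is replaced by a smaller function. Choose $\zeta\in C_c^\infty(\R,[0,1])$ with $\zeta=1$ on $[0,L]$, and set
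\[
\tilde f(t)=\zeta(t)f(t)-(1-\zeta(t))\,C_0\big(1+t^{\frac{q-2}2}\big)\le f(t).
\]
Replacing $f$ by $\tilde f$ does not increase $P_0$. By \eqref{EL} and the choice of $L$, it does not change $P_0$ on $\cS$. Hence $\Pi$ and $\cS$ are unchanged. \emph{Until the end of Section 4 we write $f$ for $\tilde f$}, and we call the resulting equation \eqref{Pe} the modified problem. For every $\eta>0$ we now have
\begin{equation}\label{Dg}
|Dg(z)|\le\eta+C_\eta|z|^{q-2}.
\end{equation}

On $H_\e\setminus\{0\}$, where $H_\e=H_{A_\e,V_\e}$, consider
\[
J_\e(u)=\tfrac12\widehat m([u]^2_{A_\e})-\tfrac12P_\e(u),\qquad P_\e(u)=\int_{\R^3}\big(F(|u|^2)-V_\e|u|^2\big).
\]
By \eqref{Dg} this functional is of class $C^2$, and
\[
J_\e''(u)[\phi,\psi]=m([u]_{A_\e}^2)[\phi,\psi]_{A_\e}+2m'([u]_{A_\e}^2)[u,\phi]_{A_\e}[u,\psi]_{A_\e}+\int V_\e\,\phi\cdot\psi-\int Dg(u)\phi\cdot\psi .
\]
Let $J_0$ be the functional with $A=0$ and $V=V_0$. Then $J_0(u)=h([u]^2)+\frac12G(u)$, so $J_0=c$ and $J_0'=0$ on $\cS$.

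If $u_n\to w$ strongly, and $\phi_n\to\phi$ and $\psi_n\to\psi$ weakly, then
\begin{equation}\label{cpt}
\int Dg(u_n)\phi_n\cdot\psi_n\to\int Dg(w)\phi\cdot\psi .
\end{equation}
On a ball $B_R$ this follows from local compactness. Outside $B_R$, \eqref{Dg} bounds the integrals by $C\eta+C_\eta\|u_n\|^{q-2}_{L^q(B_R^c)}$.

Next we define the region in which we work. By \eqref{gauge},
\[
\cT_{\e,y}v(x)=e^{iA(y)\cdot(x-y/\e)}v(x-y/\e)
\]
is an isometry onto $H_\e$ from the space with potentials $A(y+\e\,\cdot)-A(y)$ and $V(y+\e\,\cdot)$. If $\e_n\to0$ and $y_n\to y$, these potentials tend locally uniformly to $0$ and $V(y)$. We denote them by $A_n$ and $V_n$. When we replace $u_n\in H_{\e_n}$ by $\cT_{\e_n,y_n}^{-1}u_n$, we say that $u_n$ is \emph{seen from} $y_n$.

The map
\[
\Phi_\e(y,w)=\cT_{\e,y}\big(\chi(\sqrt\e\,\cdot)w\big)
\]
is continuous from $\R^3\times H^s$ to $H_\e$. If $w_n\to w$ in $H^s$, then $\Phi_{\e_n}(y_n,w_n)$, seen from $y_n$, converges strongly to $w$. Indeed, $\varphi_n=\chi(\sqrt{\e_n}\,\cdot)w_n\to w$ in $H^s$. On $B_{3/\sqrt{\e_n}}$ we have $V_n\to V(y)$ uniformly and $|A_n|\le\alpha_n\to0$. Therefore
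\[
\|D_{A_n}\varphi_n-D_0\varphi_n\|_{L^2(\R^6)}^2\le C(\alpha_n^{2s}+\e_n^s)\|\varphi_n\|_2^2\to0 .
\]

For $r>0$ define the compact set $Z_{\e,r}$ and its neighborhood $\cO_{\e,r}$ by
\[
Z_{\e,r}=\{e^{i\theta}\Phi_\e(y,w):\theta\in\R,\ y\in M_r,\ w\in\cS\},\qquad \cO_{\e,r}=\{u\in H_\e:\dist(u,Z_{\e,r})<r\}.
\]
We call $(u_n)$ a \emph{concentrating sequence} if $u_n\in\cO_{\e_n,r_n}$ with $\e_n,r_n\to0$. Up to subsequences and phase factors, this means that $u_n$, seen from points $y_n\to y\in M$, converges strongly to some $w\in\cS$. Along such a sequence,
\begin{equation}\label{along}
[u_n]^2_{A_{\e_n}}\to T,\qquad J_{\e_n}(u_n)\to c,\qquad\|\nabla J_{\e_n}(u_n)\|\to0 .
\end{equation}
The last limit holds because $J'_{\e_n}(u_n)\phi_n\to J_0'(w)\phi=0$ whenever $\phi_n\to\phi$ weakly. In particular, for small $\e$ and $r$,
\begin{equation}\label{range}
\tfrac T2\le[u]^2_{A_\e}\le2T,\qquad\tfrac\mu2\le m([u]^2_{A_\e})\le2\mu\qquad\text{on }\cO_{\e,r}.
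\end{equation}

\begin{lem}\label{neg}
If $w\in\cS$ and $[w,\phi]=0$, then $J_0''(w)[\phi,\phi]\ge0$. If $h''(T)<0$, there is $\kappa>0$ such that every $w\in\cS$ admits $\xi\in C_c^\infty$ with $J_0''(w)[\xi,\xi]<-\kappa\|\xi\|^2$.
\end{lem}

\begin{proof}
Since $h'(T)=0$, we have
\[
J_0''(w)[\phi,\phi]=4h''(T)[w,\phi]^2+\tfrac12G''(w)[\phi,\phi],
\]
and $G''(w)\ge0$ by \eqref{G}. This proves the first claim. For the second, use the curves \eqref{curve}. As $J_0'(w)=0$, the proof of Lemma \ref{poho} shows that, as $R\to\infty$,
\[
J_0''(w)[X_R\cdot\nabla w,X_R\cdot\nabla w]=\frac{d^2}{dt^2}J_0(w_{R,t})\Big|_{t=0}\longrightarrow\frac{d^2}{dt^2}h\big((1+t)^{3-2s}T\big)\Big|_{t=0}.
\]
The limit equals $(3-2s)^2T^2h''(T)<0$. We conclude by the density of $C^\infty_c$ and the compactness of $\cS$.
\end{proof}

We now define the $C^1$ functional
\[
I_\e=\begin{cases}J_\e&\text{if }h''(T)>0,\\ J_\e+\kappa^{-1}\|\nabla J_\e\|^2&\text{if }h''(T)<0.\end{cases}
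\]
It is invariant under multiplication by phase factors.

\begin{lem}\label{aug}
Let $h''(T)<0$ and $\eta>0$. If $\e$ and $r$ are small, then every $u\in\cO_{\e,r}$ has the following properties.
\begin{itemize}
\item[(i)] $\|\nabla I_\e(u)\|\ge\frac12\|\nabla J_\e(u)\|$.
\item[(ii)] There is $\tilde u\in H_\e$ with $[\tilde u]^2_{A_\e}=T$, $\|\tilde u-u\|\le\eta$ and $J_\e(\tilde u)+\frac\kappa4\|\tilde u-u\|^2\le I_\e(u)$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to prove (i) and (ii) for large $n$ when $u_n$, seen from $y_n\to y\in M$, converges strongly to $w\in\cS$. Write $J_n$ for $J_{\e_n}$ seen from $y_n$, and take $\xi$ from Lemma \ref{neg}.

(i) Suppose that $\|\phi_n\|=1$, $[u_n,\phi_n]_{A_n}=0$ and $\phi_n\to\phi$ weakly. Then $[w,\phi]=0$. Lower semicontinuity and \eqref{cpt} give
\[
\liminf J_n''(u_n)[\phi_n,\phi_n]\ge J_0''(w)[\phi,\phi]\ge0 .
\]
Hence, for large $n$, the form $J_n''(u_n)$ is at least $-\frac\kappa4\|\cdot\|^2$ on a hyperplane. Also $J_n''(u_n)[\xi,\xi]\le-\kappa\|\xi\|^2$. So the spectral subspace of the self-adjoint operator $J_n''(u_n)$ for $(-\infty,-\frac\kappa4)$ is one-dimensional, and the corresponding eigenvalue is at most $-\kappa$. The spectrum of ${\rm Id}+\frac2\kappa J_n''(u_n)$ therefore lies in $(-\infty,-1]\cup[\frac12,\infty)$. Since
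\[
\nabla I_\e=\big({\rm Id}+\tfrac2\kappa J_\e''\big)\nabla J_\e,
\]
we obtain (i).

(ii) By Lemma \ref{neg}, $[w,\xi]\ne0$. So there are $t_n\to0$ such that $\tilde u_n=u_n+t_n\xi$ satisfies $[\tilde u_n]^2_{A_n}=T$. For large $n$ we have $J_n''[\xi,\xi]\le-\kappa\|\xi\|^2$ on the segment from $u_n$ to $\tilde u_n$. With $d_n=\|t_n\xi\|$, Taylor's formula gives
\[
J_n(\tilde u_n)\le J_n(u_n)+d_n\|\nabla J_n(u_n)\|-\tfrac\kappa2d_n^2\le J_n(u_n)+\kappa^{-1}\|\nabla J_n(u_n)\|^2-\tfrac\kappa4d_n^2.\qedhere
\]
\end{proof}

The next lemma shows that the low sublevel sets of $I_\e$ stay away from the boundary of $\cO_{\e,r}$.

\begin{lem}\label{barrier}
Fix a sufficiently small $r>0$. If $\e_n\to0$, $u_n\in\cO_{\e_n,r}$ and $\limsup I_{\e_n}(u_n)\le c$, then $(u_n)$ is a concentrating sequence.
\end{lem}

\begin{proof}
We may pass to subsequences freely. Let $\eta>0$ be small, and take $r\le\eta$ so small that $M_r\subset\Lambda$ and that Lemma \ref{aug} applies when $h''(T)<0$. In that case let $\tilde u_n$ be given by Lemma \ref{aug}. If $h''(T)>0$, put $\tilde u_n=u_n$.

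Up to phases, $\|\tilde u_n-\Phi_{\e_n}(y_n,w_n)\|\le2\eta$, where $y_n\to y\in M_r$ and $w_n\to w_0\in\cS$. Seen from $y_n$, the functions $\tilde u_n$ converge weakly to some $v$ with $\|v-w_0\|\le2\eta$. The remainder $e_n$ of Lemma \ref{vary} satisfies $\limsup\|e_n\|\le2\eta$. Set
\[
\tau=\lim[e_n]^2_{A_n},\qquad\tau'=\lim\int V_n|e_n|^2,\qquad T'=[v]^2+\tau=\lim[\tilde u_n]^2_{A_n}.
\]
We use the splitting in Lemma \ref{vary} and apply $F(t^2)\le\frac12\underline Vt^2+Ct^{2^*_s}$ to $e_n$. This gives
\begin{align*}
\liminf2J_{\e_n}(\tilde u_n)\ge{}&2h(T')+\Big(\Pi([v]^2+\tau)^\gamma-\Pi[v]^{2\gamma}-C\tau^\gamma\Big)\\
&+G(v)+(V(y)-V_0)\|v\|_2^2+\tfrac12\tau' .
\end{align*}
For small $\eta$ we have $v\neq0$, and the term in large parentheses is at least
\[
\gamma\Pi[v]^{2\gamma-2}\tau-C\tau^\gamma\ge\tfrac\mu2\tau .
\]
The last three terms are nonnegative. If $h''(T)<0$, then $T'=T$. If $h''(T)>0$, then $T'$ is close to $T$, so $h(T')\ge c$ with equality only for $T'=T$.

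On the other hand $J_{\e_n}(\tilde u_n)\le I_{\e_n}(u_n)\le c+o(1)$. Hence $\tau=\tau'=0$, $[v]^2=T$, $G(v)=0$ and $y\in M$. Moreover $\|\tilde u_n-u_n\|\to0$ by Lemma \ref{aug}(ii). Thus $u_n$ converges strongly to $v=e^{i\theta}w(\cdot-z)$, with $w\in\cS$ and $z\in\R^3$. Seen from $y_n+\e_nz$, and up to phases, $u_n$ converges weakly to $w$ and the norms converge. So this convergence is strong.
\end{proof}

\begin{lem}\label{PS}
Let $\e$ and $r$ be small. Every sequence $(u_n)\subset\cO_{\e,r}$ with $\nabla I_\e(u_n)\to0$ has a subsequence that converges in $H_\e$.
\end{lem}

\begin{proof}
We have $\nabla J_\e(u_n)\to0$, by Lemma \ref{aug}(i) if $h''(T)<0$. Let $u_n\rightharpoonup u$ and $e_n=u_n-u$. Since $Z_{\e,r}$ is compact, $\limsup\|e_n\|\le r$. For every $\eta>0$,
\[
|g(u_n)|\le\eta(|e_n|+|u|)+C_\eta(|e_n|^{q-1}+|u|^{q-1}),
\]
and $\int(|u|+|u|^{q-1})|e_n|\to0$. Thus $J_\e'(u_n)e_n\to0$ and \eqref{range} give
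\[
\tfrac\mu2[e_n]^2_{A_\e}+\tfrac12\int V_\e|e_n|^2\le C\|e_n\|^q+o(1),
\]
where $C$ does not depend on $\e$ or $r$. For small $r$ this forces $e_n\to0$.
\end{proof}

\section{Multiplicity for the modified problem}

We use the following standard form of Ljusternik--Schnirelmann theory. An \emph{orbit} is a set $\{e^{i\theta}u:\theta\in\R\}$, and invariance refers to this action.

\begin{lem}\label{LS}
Let $I$ be an invariant $C^1$ functional on an open subset of $H_{A,W}$. Let $X\subset\{I\le\ell\}$ be invariant, closed in $H_{A,W}$, and relatively open in $\{I\le\ell\}$. Suppose that on $X$ the functional $I$ is bounded below and satisfies the Palais--Smale condition. Let $N\subset\R^3$ be compact, and let $\Phi:N\to X$ and $\beta:X\to N_{\delta/2}$ be continuous, with $\beta$ invariant and $|\beta(\Phi(y))-y|\le\delta$ on $N$. Then $X$ contains at least $\cat_{N_\delta}(N)$ critical orbits.
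\end{lem}

\begin{proof}
Suppose that there are $k<\infty$ critical orbits. For $Y\subset X$, let $\nu(Y)$ be the least number of relatively open subsets of $X$ that cover $Y$ and on each of which $\beta$ is null-homotopic in $N_\delta$. The function $\nu$ is monotone and subadditive, and it does not decrease under deformations of $X$. On an orbit, $\beta$ is constant with value in the interior of $N_\delta$. So every orbit has a neighborhood with $\nu=1$.

The set $X$ is complete and is preserved by descending pseudo-gradient flows. Write $X^d=X\cap\{I\le d\}$. By the deformation lemma \cite{W}, for each $d$ there is $\eta>0$ such that $X^{d+\eta}$, minus a given neighborhood of the critical orbits at level $d$, can be deformed into $X^{d-\eta}$. Hence $\nu(X^{d+\eta})$ exceeds $\nu(X^{d-\eta})$ by at most the number of these orbits. It follows that $\nu(X)\le k$.

Finally, $\beta\circ\Phi$ is homotopic in $N_\delta$ to the inclusion, along segments. So $N$ is covered by $\nu(X)$ relatively open sets that are contractible in $N_\delta$. Since $N$ is compact, these can be shrunk to a closed cover.
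\end{proof}

Let $\Upsilon:\R^3\to\R^3$ be bounded and continuous, and equal to the identity on a large ball. Define the barycenter
\[
\beta_\e(u)=\|u\|_2^{-2}\int_{\R^3}\Upsilon(\e x)|u|^2\,dx .
\]

\begin{thm}\label{multiple}
Assume \eqref{simple} and let $\delta>0$. There are numbers $r_\e\to0$ such that, for small $\e$, the modified problem has at least $\cat_{M_\delta}(M)$ orbits of solutions in $\cO_{\e,r_\e}$.
\end{thm}

\begin{proof}
Fix $r$ so small that the lemmas of Section 3 apply, and fix $w\in\cS$. Put
\[
\ell_\e=\max_{y\in M}I_\e(\Phi_\e(y,w)),\qquad X_\e=\{u\in\cO_{\e,r}:I_\e(u)\le\ell_\e\}.
\]
By \eqref{along}, $\ell_\e\to c$. By Lemma \ref{barrier}, $X_\e\subset\cO_{\e,r_\e}$ for some $r_\e\to0$. Once $r_\e<r/2$, the set $X_\e$ is closed in $H_\e$. On $X_\e$ the functional $I_\e\ge J_\e$ is bounded below, and it satisfies the Palais--Smale condition by Lemma \ref{PS}.

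If $u_n$, seen from $y_n\to y\in M$, converges strongly to an element of $\cS$, then $\beta_{\e_n}(u_n)\to y$. So, for small $\e$, we have $\beta_\e(X_\e)\subset M_{\delta/2}$ and $|\beta_\e(\Phi_\e(y,w))-y|\le\delta$ on $M$. Lemma \ref{LS} gives $\cat_{M_\delta}(M)$ critical orbits of $I_\e$ in $X_\e$. They are critical for $J_\e$, by Lemma \ref{aug}(i) if $h''(T)<0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $m(t)=a+bt$ and a root $T$ of \eqref{root}. Let $v_\e$ be one of the solutions given by Theorem \ref{multiple}. By \eqref{range} and the choice of $L$, we have $\|v_\e\|_\infty^2\le L$. So $v_\e$ solves \eqref{Pe} with the original $f$, and $u_\e=v_\e(\cdot/\e)$ solves \eqref{P}. By \eqref{along},
\[
\e^{2s-3}[u_\e]^2_{A/\e}=[v_\e]^2_{A_\e}\to T.
\]
Hence different roots give different solutions, and the count follows.

Choose $y_\e\in M_{r_\e}$ such that $v_\e$ lies within distance $r_\e$ of some $e^{i\theta}\Phi_\e(y_\e,w)$ with $w\in\cS$. Along any sequence $\e\to0$, a subsequence of $|v_\e|(\cdot+y_\e/\e)$ converges in $L^2$ to an element of $\cS$. By Lemma \ref{kato}(ii) and an argument by contradiction, there is $C$ such that, for small $\e$,
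\[
|v_\e|(x)\le C\big(1+|x-y_\e/\e|\big)^{-3-2s},\qquad\|v_\e\|_\infty\ge1/C .
\]
If $|u_\e|(x_\e)\ge\frac12\|u_\e\|_\infty$, these bounds give $|x_\e-y_\e|=O(\e)$, and \eqref{conc} follows.
\end{proof}

\begin{rem}
The same proof applies to \eqref{Pe} with any $m\in C^1((0,\infty))$. Each simple zero of $m(T)-\gamma\Pi T^{\gamma-1}$ gives $\cat_{M_\delta}(M)$ concentrating solutions. No growth or monotonicity of $m$ is needed, and $m$ may vanish at $0$.
\end{rem}

\section{Proof of Theorem \ref{thm2}}

We work with \eqref{Pe}, with $m(t)=a+bt$ and the original $f$.

\begin{proof}[Proof of {\rm(i)}]
Let $u_n\ne0$ be solutions with $\e_n\to0$. Testing with $u_n$ gives
\begin{equation}\label{test}
a[u_n]^2_{A_{\e_n}}+b[u_n]^4_{A_{\e_n}}+\tfrac12\int V_{\e_n}|u_n|^2\le C\min\big\{\|u_n\|_q^q,\ [u_n]_{A_{\e_n}}^{2\gamma}\big\}.
\end{equation}
By the Sobolev inequality, $\|u_n\|_q$ is bounded away from zero. We claim that, in both situations of (i), the norms $\|u_n\|$ are bounded and $u_n$, seen from suitable points $y_n$, has a weak limit $v\ne0$. Moreover the potentials converge to $0$ and to a constant $\overline V\ge V_0$.

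If \eqref{conc} holds, take $y_n=x_{\e_n}$. The claim follows from \eqref{test} and dominated convergence. In the second situation $\gamma<2$, so \eqref{test} bounds $\|u_n\|$. The Lions lemma gives points $y_n$ such that $\int_{B_1(y_n/\e_n)}|u_n|^2$ is bounded away from zero. By uniform continuity, $V(y_n)$ is then bounded, and the potentials converge along a subsequence even if $|y_n|\to\infty$. This proves the claim.

The limit solves $\mu(-\Delta)^sv+\overline Vv=g(v)$, with $\mu\ge a+bT$ and $T=[v]^2>0$. Lemma \ref{poho} and \eqref{G} give
\[
(a+bT)T\le\gamma P_0(v)\le\gamma\Pi T^\gamma .
\]
Thus $b\le b^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $x\cdot\nabla V\ge0$, and $V>V_0$ away from the origin. If $u\ne0$ is a solution and $T=[u]^2$, Lemma \ref{poho} gives
\begin{equation}\label{pinch}
(a+bT)T\le\gamma P_\e(u)<\gamma P_0(u)\le\gamma\Pi T^\gamma .
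\end{equation}
Hence $b<b^*$.
\end{proof}

For (iii) we use the following theorem of Frank, Lenzmann and Silvestre \cite{FLS}. The equation
\begin{equation}\label{U}
(-\Delta)^sU+V_0U=|U|^{p-2}U
\end{equation}
has, up to translations, exactly one nonnegative solution $U\in H^s\setminus\{0\}$ for which $L_+=(-\Delta)^s+V_0-(p-1)U^{p-2}$ has Morse index one. This solution is positive and radial, and $\ker L_+$ is spanned by the functions $\partial_jU$.

A nonnegative maximizer becomes a solution of \eqref{U} after a dilation, by \eqref{EL}. Its operator $L_+$ is nonnegative on a hyperplane, since $G''\ge0$, and is negative on the solution itself. So the maximizers at level $T$ are the functions $e^{i\theta}w_T(\cdot-z)$, where $w_T$ is a dilate of $U$.

On imaginary parts, the linearization of \eqref{U} acts as $(-\Delta)^s+V_0-U^{p-2}$. Its kernel is spanned by the positive function $U$. Thus the full kernel is the tangent space of $\mathcal U=\{e^{i\theta}U(\cdot-z)\}$, and the linearization is bounded below on the orthogonal complement. Writing a nearby solution as a nearest point of $\mathcal U$ plus an orthogonal correction, we see that every solution of \eqref{U} sufficiently close to $\mathcal U$ in $H^s$ belongs to $\mathcal U$.

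\begin{proof}[Proof of {\rm(iii)}]
Theorem \ref{thm1} gives two solutions. We show in four steps that there are no others. Note that \eqref{Dg} holds without modifying $f$.

\smallskip\noindent{\bf Step 1.} \emph{For $b$ near $b^*$, all solutions are near maximizers.}
By \eqref{pinch}, every nontrivial solution satisfies $T_1\le[u]^2\le T_2$. As $b\uparrow b^*$, both roots tend to the double root $T_*$. Consider nontrivial solutions $u_n$ with $b_n\uparrow b^*$ and arbitrary $\e_n>0$. By \eqref{pinch},
\[
P_0(u_n)\to\Pi T_*^\gamma,\qquad\int(V_{\e_n}-V_0)|u_n|^2\to0 .
\]
By Lemma \ref{max}, $u_n(\cdot+z_n)\to e^{i\theta}w_{T_*}$ along a subsequence. The second limit then gives $\e_n(x+z_n)\to0$ for a.e.\ $x$ along a further subsequence, and so $\e_nz_n\to0$.

Consequently, for each $\eta>0$ there is $b_0<b^*$ with the following property. If $b_0<b<b^*$ and $\e>0$, every nontrivial solution satisfies
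\begin{equation}\label{near}
\|u(\cdot+z)-e^{i\theta}w_{T_*}\|_{H^s}\le\eta\quad\text{for some $\theta$ and some $z$ with }|\e z|\le1 .
\end{equation}
We take $\eta$ and $b^*-b_0$ small, and fix $b\in(b_0,b^*)$.

\smallskip\noindent{\bf Step 2.} \emph{If $u_n\ne0$ are solutions with $\e_n\to0$, then, up to phases and a subsequence, $u_n$ converges in $H^s$ to $w_{T_1}$ or to $w_{T_2}$.}
Take $z_n$ from \eqref{near}. We may assume that $v_n=u_n(\cdot+z_n)\rightharpoonup v$ and $\e_nz_n\to y$. Since $\limsup\|v_n-v\|_{H^s}\le\eta$, testing with $v_n-v$ as in Lemma \ref{PS} gives $v_n\to v$ in $H^s$. The second identity of Lemma \ref{poho} reads
\begin{equation}\label{bal}
\int_{\R^3}\frac{x+z_n}{(1+\e_n^2|x+z_n|^2)^2}\,|v_n|^2\,dx=0 .
\end{equation}
Multiplying by $\e_n$ and passing to the limit, we get $y=0$. Hence
\[
\mu(-\Delta)^sv+V_0v=|v|^{p-2}v,\qquad \mu=a+b[v]^2 .
\]
By \eqref{near}, $v(\mu^{\frac1{2s}}\cdot)$ is a solution of \eqref{U} close to $\mathcal U$, so it lies in $\mathcal U$. Thus $v$ is a maximizer, and \eqref{EL} shows that $T=[v]^2$ solves \eqref{root}.

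After adjusting $z_n$ and the phases, we have $v_n\to w_T$. By Lemma \ref{kato}, $|v_n|\le C(1+|x|)^{-3-2s}$. Dominated convergence in \eqref{bal} now gives
\[
z_n\big(\|w_T\|_2^2+o(1)\big)=-\int x\,w_T^2+o(1)=o(1).
\]
So $z_n\to0$. Therefore $u_n\to w_T$ and $|u_n|\le C(1+|x|)^{-3-2s}$.

\smallskip\noindent{\bf Step 3.} \emph{For $w=w_T$ with $T\in\{T_1,T_2\}$, the kernel of $J_0''(w)$ is spanned by $iw$ and the functions $\partial_jw$.}
For real functions this is the nondegeneracy result of \cite{Y}. We include the short proof. Let $\mathcal L=\mu(-\Delta)^s+V_0-Dg(w)$, with $\mu=a+bT$. The function $w(\cdot/\lambda)$ solves the limit equation with coefficient $\lambda^{2s}\mu$, and $\mathcal L$ is invertible on real radial functions. By the implicit function theorem, $\lambda\mapsto w(\cdot/\lambda)$ is a $C^1$ curve in $H^s$. Its derivative $\xi$ at $\lambda=1$ satisfies
\[
\mathcal L\xi=-2s\mu(-\Delta)^sw,\qquad [w,\xi]=\tfrac{3-2s}2\,T .
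\]
If $J_0''(w)\phi=0$, then
\[
0=J_0''(w)[\phi,\xi]=\big((3-2s)bT-2s\mu\big)[w,\phi]=2(3-2s)Th''(T)\,[w,\phi].
\]
So $[w,\phi]=0$, and hence $\mathcal L\phi=0$. This proves the claim.

\smallskip\noindent{\bf Step 4.} \emph{Conclusion.}
We use the usual blow-up of differences, as in \cite{RY2}. Suppose that there are three orbits of nontrivial solutions for a sequence $\e_n\to0$. By Step 2, two of them contain solutions $u_n\ne u_n'$ that converge to the same $w=w_T$. We fix the phases by $\int w\,\Im u_n=\int w\,\Im u_n'=0$. Let $\phi$ be a weak limit of
\[
\phi_n=(u_n-u_n')/\|u_n-u_n'\|_{H^s}.
\]
For each $\psi\in H^s$, the mean value theorem gives a point $\bar u_n$ on the segment $[u_n,u_n']$ with $J_{\e_n}''(\bar u_n)[\phi_n,\psi]=0$. By \eqref{cpt}, $J_0''(w)\phi=0$.

We have $\int w\,\Im\phi=0$. Subtracting the identities $\int\nabla V_{\e_n}|u_n|^2=0$ and $\int\nabla V_{\e_n}|u_n'|^2=0$, we also get
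\[
\int_{\R^3}\frac{x_j}{(1+\e_n^2|x|^2)^2}\,(u_n+u_n')\cdot\phi_n\,dx=0,\qquad j=1,2,3 .
\]
By the decay in Step 2, the factor multiplying $\phi_n$ tends to $2x_jw$ in $L^2$. Hence $\int x_jw\,\Re\phi=0$ for all $j$, and Step 3 gives $\phi=0$. Finally, take $\psi=\phi_n$ and use \eqref{cpt} again:
\[
a[\phi_n]^2+V_0\|\phi_n\|_2^2\le\int Dg(\bar u_n)\phi_n\cdot\phi_n\to0 .
\]
This contradicts $\|\phi_n\|_{H^s}=1$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Write $\rho=\rho_\e$ and $\sigma=\rho^{2-p}$, so that $\sigma\to0$. Put
\[
u(x)=\rho\,v(x/\sqrt\e),\qquad A^\e(x)=\e^{-1/2}A(\sqrt\e x),\qquad V^\e(x)=V(\sqrt\e x).
\]
Since $b\e^{2s-3/2}\rho^{4-p}=1$, equation \eqref{P} becomes
\[
\big(a\e^s\sigma+[v]^2_{A^\e}\big)(-\Delta)^s_{A^\e}v+\sigma V^\e v=\sigma f(\rho^2|v|^2)v .
\]
Its solutions are the critical points on $H_{A^\e,V^\e}$ of
\[
\cE_\e(v)=\mathcal F_\e(v)+\frac\sigma2\Big(a\e^s[v]^2_{A^\e}+\int V^\e|v|^2\Big),\qquad
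\mathcal F_\e(v)=\frac14[v]^4_{A^\e}-\frac1{2\rho^p}\int F(\rho^2|v|^2).
\]
The functional $\cE_\e$ is a positive multiple of the energy of \eqref{P}. The assumption on $f$ gives, uniformly for $t\ge0$,
\begin{equation}\label{power}
\Big|\frac{F(\rho^2t^2)}{2\rho^p}-\frac{t^p}p\Big|\le o(1)(t^2+t^p),\qquad\sigma|f(\rho^2t^2)|\le C(\sigma+t^{p-2}).
\end{equation}
The role of the field is to create a spectral gap, which makes $\mathcal F_\e$ coercive.

\begin{lem}\label{gap}
There is $C$ such that $\|v\|_2+\|v\|_p\le C[v]_{A^\e}$ for all small $\e$ and all $v\in H_{A^\e,1}$.
\end{lem}

\begin{proof}
Let $\omega(x,y)=(x-y)\cdot A^\e(\frac{x+y}2)$ and $d(x,y)=|v(x)-e^{i\omega(x,y)}v(y)|$. For $y=x+\xi$ and $z=x+\xi'$, put $\Theta=\omega(x,y)+\omega(y,z)+\omega(z,x)$. The triangle inequality gives
\[
|1-e^{i\Theta}|\,|v(x)|\le d(x,y)+d(y,z)+d(z,x).
\]
For an affine potential, $\omega$ is a line integral. So Stokes' theorem and the uniform continuity of $DA$ give
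\[
\Theta=-\tfrac12\B(\sqrt\e x)\cdot(\xi\times\xi')+o(1),
\]
uniformly for $x\in\R^3$ and $\xi,\xi'\in B_1$. The values of $\B$ lie in a compact subset of $\R^3\setminus\{0\}$. Hence the integral of $|1-e^{i\Theta}|^2$ over $(\xi,\xi')\in B_1\times B_1$ is bounded below by a positive constant. Squaring and integrating in $x,\xi,\xi'$, we obtain
\[
\|v\|_2^2\le C\iint_{|x-y|\le2}d(x,y)^2\,dx\,dy\le C[v]^2_{A^\e}.
\]
The bound in $L^p$ follows from the Sobolev inequality, since $p<4<2^*_s$.
\end{proof}

For $\mathbf b\in\R^3\setminus\{0\}$, let $A_{\mathbf b}(x)=\frac12\mathbf b\times x$ and
\[
S(\mathbf b)=\sup\{\|v\|_p^p:\ v\in H_{A_{\mathbf b},1},\ [v]_{A_{\mathbf b}}=1\}.
\]
This number is finite by Lemma \ref{gap} applied to $A_{\mathbf b}$. Rotations and dilations give
\[
S(\mathbf b)=S(\mathbf e_3)\,|\mathbf b|^{-\frac32(1-p/2^*_s)},
\]
which is strictly decreasing in $|\mathbf b|$. Put $S_*=S(B_*\mathbf e_3)$. Since $p<4$, the function $t\mapsto\frac14t^2-\frac1pS_*t^{p/2}$ has a unique minimum point $T_0>0$ on $[0,\infty)$. Its minimum value $c_0$ is negative.

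In this section we change frames by
\[
\cT'_{\e,y}v=(e^{i\phi}v)(\cdot-y/\sqrt\e),\qquad\phi(x)=\e^{-1/2}A(y)\cdot x+\tfrac12x\cdot DA(y)x .
\]
By \eqref{gauge}, the magnetic potential seen from $y$ is
\[
A^\e(x+y/\sqrt\e)-\nabla\phi(x)=A_{\B(y)}(x)+o(1).
\]
The error is locally uniform in $x$ and uniform in $y$. So Lemma \ref{vary} applies with $W_n=1$.

\begin{lem}\label{cc}
We have $\liminf_{\e\to0}\inf\mathcal F_\e\ge c_0$. Suppose that $\e_n\to0$ and $\limsup\mathcal F_{\e_n}(v_n)\le c_0$. Then $[v_n]^2_{A^{\e_n}}\to T_0$. Moreover, along a subsequence there are points $y_n$ with $|\B(y_n)|\to B_*$ such that $|v_n|(\cdot+y_n/\sqrt{\e_n})$ converges in $L^2\cap L^p$ to a nonzero function.
\end{lem}

\begin{proof}
Let
\[
\bar S=\limsup_{\e\to0}\ \sup\{\|v\|_p^p:\ v\in H_{A^\e,1},\ [v]_{A^\e}=1\}.
\]
It is finite by Lemma \ref{gap}. Testing with $\cT'_{\e,y}\varphi$, where $y\in N$ and $\varphi\in C_c^\infty$, gives $\bar S\ge S_*$.

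Take any sequence with $\e_n\to0$, $[v_n]_{A^{\e_n}}=1$ and $\|v_n\|_p^p\to\bar S$. By the Lions lemma, $v_n$, seen from suitable points $y_n$, converges weakly along a subsequence to some $v\ne0$. We may assume that $\B(y_n)\to\mathbf b$. With $t=[v]^2_{A_{\mathbf b}}\in(0,1]$, Lemma \ref{vary}(iii) gives
\[
\bar S\le S(\mathbf b)\,t^{p/2}+\bar S\,(1-t)^{p/2}.
\]
Since $S(\mathbf b)\le S_*\le\bar S$ and $p>2$, we must have $t=1$ and $S(\mathbf b)=S_*=\bar S$. So $|\mathbf b|=B_*$, and the remainder tends to zero in $L^2\cap L^p$ by Lemma \ref{gap}.

Finally, \eqref{power} and Lemma \ref{gap} give
\[
\mathcal F_\e(v)\ge\tfrac14[v]^4_{A^\e}-\tfrac1p\|v\|_p^p-o(1)\big([v]^2_{A^\e}+[v]^p_{A^\e}\big).
\]
Together with $\bar S=S_*$, this proves the lower bound. It also shows that a sequence as in the statement satisfies $[v_n]^2_{A^{\e_n}}\to T_0$ and $\|v_n\|_p^p\to S_*T_0^{p/2}$. We conclude by applying the previous paragraph to $v_n/[v_n]_{A^{\e_n}}$.
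\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
{\bf Step 1.} \emph{Test functions.}
We construct continuous maps $\Phi_\e:N\to H_{A^\e,V^\e}$ and put $\ell_\e=\max_N\cE_\e\circ\Phi_\e$.

Since $\B$ has no zeros and $\R^3$ is contractible, there is a continuous map $R:\R^3\to SO(3)$ with $R(y)\mathbf e_3=\B(y)/|\B(y)|$. For $\varphi\in C_c^\infty$, Lemma \ref{vary}(ii) and \eqref{power} give, uniformly for $y\in N$,
\begin{equation}\label{trial}
\cE_\e\big(\cT'_{\e,y}(\varphi\circ R(y)^{-1})\big)\to\tfrac14[\varphi]^4_{A_{B_*\mathbf e_3}}-\tfrac1p\|\varphi\|_p^p .
\end{equation}
The infimum of the right-hand side over $\varphi$ is $c_0$. In case (b), take
\[
\Phi_\e(y)=\cT'_{\e,y}(\varphi_\e\circ R(y)^{-1}).
\]
Here $\varphi_\e$ runs through a minimizing sequence so slowly that $\ell_\e\to c_0$ and $\operatorname{supp}\varphi_\e\subset B_{\e^{-1/4}}$.

In case (a), let $\cE_\e^0$ be the functional with $V$ replaced by $V_0$, and let $d_\e=\inf\cE_\e^0$. By \eqref{trial} and Lemma \ref{cc}, $d_\e\to c_0$. Since $A$ is affine, $\cE_\e^0$ is invariant under the magnetic translations
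\[
v\mapsto e^{i(A^\e(z)-A^\e(0))\cdot x}\,v(x-z),
\]
and the translate of a given $v$ depends continuously on $z$. Choose $v_\e$ with $\cE^0_\e(v_\e)\le d_\e+\sigma^2$, translated so that $\int_{B_1(z)}|v_\e|^2$ is largest at $z=0$. By Lemma \ref{cc}, along any sequence $\e\to0$ a subsequence of $|v_\e|$ converges in $L^2$ to a nonzero function. Let $\Phi_\e(y)$ be the magnetic translate of $v_\e$ by $y/\sqrt\e$. As $V$ is bounded,
\begin{equation}\label{fine}
\ell_\e\le d_\e+\sigma^2+\frac\sigma2\max_{y\in M}\int\big(V(y+\sqrt\e x)-V_0\big)|v_\e|^2\,dx=d_\e+o(\sigma).
\end{equation}

In both cases $\ell_\e\to c_0<0$. Moreover, uniformly for $y\in N$, we have $\beta_{\sqrt\e}(\Phi_\e(y))\to y$, and the fraction of the $L^2$ mass of $\Phi_\e(y)$ that lies in $\Omega^\e=\Omega/\sqrt\e$ tends to $1$.

\smallskip\noindent{\bf Step 2.} \emph{Localization.}
For small $\e$, the closed invariant set
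\[
X_\e=\Big\{v:\ \cE_\e(v)\le\ell_\e,\ \ \int_{\Omega^\e}|v|^2\ge\tfrac12\|v\|_2^2\Big\}
\]
contains $\Phi_\e(N)$ and does not contain $0$. Let $\e_n\to0$ and $v_n\in X_{\e_n}$, and take $y_n$ from Lemma \ref{cc}. By the mass condition we may assume that $y_n\to y\in\overline\Omega$.

In case (b) we have $|\B(y)|=B_*$. In case (a), \eqref{fine} gives
\[
\frac\sigma2\int(V^{\e_n}-V_0)|v_n|^2=\cE_{\e_n}(v_n)-\cE^0_{\e_n}(v_n)\le o(\sigma),
\]
so $V(y)=V_0$. In both cases $y\in N\subset\Omega$. Therefore
\[
\eta_\e:=\sup_{v\in X_\e}\Big(\|v\|_{L^2(\R^3\setminus\Omega^\e)}+\|v\|_{L^p(\R^3\setminus\Omega^\e)}+\dist(\beta_{\sqrt\e}(v),N)\Big)\to0,
\]
while $\|v\|_2$ stays bounded away from zero on $X_\e$. So, for small $\e$, the mass inequality is strict on $X_\e$. Thus $X_\e$ is relatively open in $\{\cE_\e\le\ell_\e\}$.

\smallskip\noindent{\bf Step 3.} \emph{Compactness and conclusion.}
Fix a small $\e$. By Lemma \ref{cc}, $T_0/2\le[v]^2_{A^\e}\le2T_0$ on $X_\e$. Hence $\cE_\e$ is bounded below on $X_\e$, and $X_\e$ is bounded. Let $(v_n)\subset X_\e$ be a Palais--Smale sequence with $v_n\rightharpoonup v$, and put $e_n=v_n-v$. Since $\Omega^\e$ is bounded, $\limsup\|e_n\|_p\le2\eta_\e$. We test with $e_n$ as in Lemma \ref{PS}, and use \eqref{power} and Lemma \ref{gap}:
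\[
\frac{T_0}2[e_n]^2_{A^\e}+\sigma\int V^\e|e_n|^2\le C\big(\sigma\|e_n\|_2^2+\|e_n\|_p^p\big)+o(1)\le C\big(\sigma+\eta_\e^{p-2}\big)[e_n]^2_{A^\e}+o(1).
\]
The constant $C$ does not depend on $\e$. So $e_n\to0$ if $\e$ is small.

Lemma \ref{LS} now gives $\cat_{N_\delta}(N)$ critical orbits in $X_\e$. Their energy is negative, and Step 2 gives the stated concentration.
\end{proof}

\begin{rem}
Neither $p<4$ nor the presence of the field can be dropped from Theorem \ref{thm3}. Normalize the energy by $\widehat m(t)=at+\frac b2t^2$. If $f(t)=t^{\frac{p-2}2}$ with $p\ge4$, then every nontrivial solution has $J_\e(u)=J_\e(u)-\frac14J_\e'(u)u>0$. If $A=0$, $V$ is constant and $(f_1)$-$(f_2)$ hold, then Lemma \ref{poho} gives
\[
2J_\e(u)=\Big(1-\frac1\gamma\Big)a[u]^2+\Big(\frac12-\frac1\gamma\Big)b[u]^4,
\]
which is positive for $s>\frac34$ and $u\ne0$.
\end{rem}

\begin{thebibliography}{99}

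\bibitem{A1} V. Ambrosio, \emph{Multiple concentrating solutions for a fractional Kirchhoff equation with magnetic fields}, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1808.09295.

\bibitem{A2} V. Ambrosio, \emph{Multiplicity and concentration of solutions for a fractional Kirchhoff equation with magnetic field and critical growth}, Ann. Henri Poincar\'e 20 (2019); arXiv:1810.04561.

\bibitem{A3} V. Ambrosio, \emph{Concentration phenomena for a class of fractional Kirchhoff equations in $\R^N$ with general nonlinearities}, Nonlinear Anal. 195 (2020); arXiv:1907.09302.

\bibitem{AD} V. Ambrosio and P. d'Avenia, \emph{Nonlinear fractional magnetic Schr\"odinger equation: existence and multiplicity}, J. Differential Equations 264 (2018), 3336--3368.

\bibitem{Az} A. Azzollini, \emph{The elliptic Kirchhoff equation in $\R^N$ perturbed by a local nonlinearity}, Differential Integral Equations 25 (2012), 543--554.

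\bibitem{BC} V. Benci and G. Cerami, \emph{Multiple positive solutions of some elliptic problems via the Morse theory and the domain topology}, Calc. Var. Partial Differential Equations 2 (1994), 29--48.

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations. I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BrL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BJ} J. Byeon and L. Jeanjean, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{CG} S. Cingolani and M. Gallo, \emph{On the fractional NLS equation and the effects of the potential well's topology}, Adv. Nonlinear Stud. 21 (2021), 1--40.

\bibitem{CJT} S. Cingolani, L. Jeanjean and K. Tanaka, \emph{Multiplicity of positive solutions of nonlinear Schr\"odinger equations concentrating at a potential well}, Calc. Var. Partial Differential Equations 53 (2015), 413--439.

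\bibitem{DS} P. d'Avenia and M. Squassina, \emph{Ground states for fractional magnetic operators}, ESAIM Control Optim. Calc. Var. 24 (2018), 1--24.

\bibitem{DF} M. del Pino and P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{DSZ} Y. Deng, W. Shuai and X. Zhong, \emph{Existence and concentration results for the general Kirchhoff type equations}, arXiv:2206.03663.

\bibitem{DV} J. Di Cosmo and J. Van Schaftingen, \emph{Semiclassical stationary states for nonlinear Schr\"odinger equations under a strong external magnetic field}, J. Differential Equations 259 (2015); arXiv:1312.5467.

\bibitem{DG} G. Di Pillo and L. Grippo, \emph{A new class of augmented Lagrangians in nonlinear programming}, SIAM J. Control Optim. 17 (1979), 618--628.

\bibitem{FQT} P. Felmer, A. Quaas and J. Tan, \emph{Positive solutions of the nonlinear Schr\"odinger equation with the fractional Laplacian}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 1237--1262.

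\bibitem{FIJ} G. M. Figueiredo, N. Ikoma and J. R. Santos J\'unior, \emph{Existence and concentration result for the Kirchhoff type equations with general nonlinearities}, Arch. Ration. Mech. Anal. 213 (2014), 931--979.

\bibitem{FV} A. Fiscella and E. Valdinoci, \emph{A critical Kirchhoff type problem involving a nonlocal operator}, Nonlinear Anal. 94 (2014), 156--170.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016), 1671--1726.

\bibitem{K} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{Lu} S.-S. Lu, \emph{An autonomous Kirchhoff-type equation with general nonlinearity in $\R^N$}, arXiv:1510.07231.

\bibitem{RY1} V. D. R\u adulescu and Z. Yang, \emph{A singularly perturbed fractional Kirchhoff problem}, arXiv:2203.07464.

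\bibitem{RY2} V. D. R\u adulescu and Z. Yang, \emph{Local uniqueness of semiclassical bounded states for a singularly perturbed fractional Kirchhoff problem}, arXiv:2203.07466.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{Y} Z. Yang, \emph{Non-degeneracy of positive solutions for fractional Kirchhoff problems: high dimensional cases}, J. Geom. Anal. 32 (2022).

\end{thebibliography}

\end{document}
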